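# Error estimates through all collisions in the Peierls–Nabarro limit, for every fractional order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Meurs and Patrizi proved that the Peierls–Nabarro equation with the half Laplacian and well-prepared data converges to discrete dislocation dynamics with annihilation. Their theorem gives no rate. We prove convergence at an algebraic rate, through all collisions, for every fractional order. The estimate is uniform in the initial positions, and it allows unprepared data and multiple jumps. For $C^{2,1}$ potentials and almost every initial configuration we determine the exact order of the $L^1$ error, which is $\varepsilon|\log\varepsilon|$ for the half Laplacian. We also show that triple collisions force a loss in the stability exponent.

## 1. Introduction

### Setting

Fix $a=2s\in(0,2)$ and put $\nu=1/(1+a)$. We study bounded solutions of

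$$\varepsilon\partial_tv_\varepsilon=Lv_\varepsilon-\varepsilon^{-a}W'(v_\varepsilon),\qquad L\varphi(x)=\mathrm{PV}\!\int_{\mathbb R}\frac{\varphi(x+z)-\varphi(x)}{|z|^{1+a}}\,dz.\tag{1.1}$$

Solutions are defined by Duhamel's formula. For uniformly continuous data they are the usual viscosity solutions.

The potential $W$ is 1-periodic, vanishes on $\mathbb Z$ and is positive elsewhere. We assume $\alpha:=W''(0)>0$ and $W\in C^{2,\beta}$ with $\max(0,1-a)<\beta\le1$. For $a=1$ these are the assumptions of [10]. Set
$$\kappa=\min(a\beta,1),\qquad \langle y\rangle=(1+y^2)^{1/2}.$$

By Cabré and Sire [2, Lemma 2.1, Theorems 2.4 and 2.7], there is a unique layer $u\in C_b^2(\mathbb R)$ with

$$Lu=W'(u),\quad u(-\infty)=0,\quad u(0)=\tfrac12,\quad u(\infty)=1,\quad 0<u'\le C\langle y\rangle^{-1-a}.$$

Let $c_0=(\int u'^2)^{-1}$ and let $H$ be the Heaviside function.

A *configuration* is an integer-valued step function with finitely many jumps. Its values at the jumps are ignored. A jump of size $m$ counts as $|m|$ coincident *particles* of sign $\operatorname{sgn}m$, so that
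$$v=k+\sum_{i=1}^nH(b_i(x-x_i)),\qquad k\in\mathbb Z,\quad b_i=\pm1,\quad x_1\le\dots\le x_n.$$
The configuration is *simple* if the $x_i$ are distinct. The limit dynamics is

$$\dot x_i=F_i:=c_0\sum_{j\ne i}b_ib_jf(x_i-x_j),\qquad f(z)=\frac{\operatorname{sgn}z}{a|z|^a}.\tag{1.2}$$

In the *particle solution* $v(t)$ starting from $v^0$, the particles move continuously. For $t>0$ they are distinct and satisfy (1.2), except at finitely many times, when colliding particles of opposite signs cancel in pairs. Existence and uniqueness are proved in Section 2. We write $\Gamma$ for the union of the closed trajectories. A collision is *binary* if exactly two particles meet at that point.

### Previous results

For equally oriented layers, convergence of (1.1) to (1.2) is due to González and Monneau [8] for $a=1$, and to [5, 6] for $a\neq 1$. Patrizi and Valdinoci treated arbitrary signs up to the first collision [12], two or three particles past the collision [13], and long-time behaviour [14]. Cozzi, Dávila and del Pino [3] obtained long-time remainder estimates for equally oriented layers, which never collide.

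The best result I know for general collisions is that of van Meurs and Patrizi [10]. It assumes that $a=1$, that $v^0$ is fixed and simple, and that $v_\varepsilon(0)$ is uniformly $o(1)$-close to a superposition of layers whose centres converge to the jumps of $v^0$. Its conclusion is

$$v_*\le{\liminf}_*v_\varepsilon\le{\limsup}^*v_\varepsilon\le v^*.\tag{1.3}$$

The extension to $a\ne1$ is proposed there. I know of no convergence rate valid across general collisions for any $a$.

For (1.2) with simple data, well-posedness and qualitative stability are proved in [11, 9]. Hölder continuity in time is proved in [4].

### New results

Write $\|\cdot\|$ for the $L^1(\mathbb R)$ norm, and set $Q_\ell(t,x)=(t-\ell^{1+a},t]\times(x-\ell,x+\ell)$.

**Theorem 1 (arbitrary collisions).** *Let $N\in\mathbb N$, and let $W'>0$ on $(0,\sigma_0]$. There are $\gamma\in(0,1)$ and $C_1$ depending only on $a,W,N$, and $C_0$ depending also on $\sigma_0$, with the following property. Let $v^0,v^+$ be configurations with at most $N$ particles, and assume*

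$$v_\varepsilon(0)\le v^++\sigma,\qquad 0\le\sigma\le\sigma_0,\qquad\|v^+-v^0\|\le r,\qquad r\ge C_0\varepsilon.\tag{1.4}$$

*Let $v$ be the particle solution starting from $v^0$, extended by $v^+$ for $t<0$. Then for all $t\ge0$, $x\in\mathbb R$ and $\ell\ge C_1r^\gamma(r+t^\nu)^{1-\gamma}$,*

$$v_\varepsilon(t,x)\le\sup_{Q_\ell(t,x)}v+C_0\Big(\frac\varepsilon\ell\Big)^a+C_0\,\sigma\, e^{-\alpha t/(2\varepsilon^{1+a})}.\tag{1.5}$$

*The symmetric lower bound holds under the mirror hypothesis, in which $v_\varepsilon(0)\ge v^--\sigma$ and $W'<0$ on $[-\sigma_0,0)$.*

Theorem 1 contains (1.3) and extends it to every $a$. Indeed, for the data of [10], let $r\to0$ slowly and obtain $v^\pm$ from $v^0$ by moving particle $i$ by $\mp b_ir/N$. Then $\sigma=o(1)$, and we let $\ell\to0$ slowly.

It also covers data independent of $\varepsilon$. Suppose $W'$ has a single zero $z_*$ in $(0,1)$. Let $v_\varepsilon(0)=g$ be continuous, meet $z_*+\mathbb Z$ at finitely many points, and have finite limits outside $z_*+\mathbb Z$ at $\pm\infty$. Take $v^0=\lceil g-z_*\rceil$, with $v^\pm=v^0\pm1$ near those points and $v^\pm=v^0$ elsewhere. Since $\gamma$ and $C_1$ are independent of $\sigma_0$, we obtain $v_\varepsilon\to v$ locally uniformly in $\{t>0\}\setminus\Gamma$.

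**Theorem 2 (sharp rate).** *Let $v^0$ be simple, and suppose that its particle solution $v$ has only binary collisions. Assume (1.4) and its mirror hypothesis. Let $D(t,x)$ be the Euclidean distance to $\Gamma\cup\{t=0\}$. For every $T>0$ there is $C$, independent of $\varepsilon$ and $r$, such that*

$$|v_\varepsilon-v|\le C(\varepsilon/D)^a\qquad\text{wherever } t\le T\text{ and }D\ge C(r+\varepsilon^\kappa).\tag{1.6}$$

*Suppose also that $\beta=1$, $r=O(\varepsilon)$, and $v^0$ is nonconstant with all jumps in $(-R,R)$. Then for small $\varepsilon$,*

$$c\,\omega(\varepsilon)\le\int_0^T\!\!\int_{-R}^R|v_\varepsilon-v|\le C\,\omega(\varepsilon),\qquad\omega(\varepsilon)=\begin{cases}\varepsilon^a,&a<1,\\ \varepsilon|\log\varepsilon|,&a=1,\\ \varepsilon,&a>1.\end{cases}\tag{1.7}$$

The condition $r=O(\varepsilon)$ holds for a superposition of layers centred at the jumps of $v^0$, and for $v^0$ itself. It still holds after adding a uniformly small perturbation that does not vanish with $\varepsilon$. For such data and $a=\beta=1$, (1.6) reads $|v_\varepsilon-v|\le C\varepsilon/(\varepsilon+D)$.

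**Theorem 3.** *(a) For every sign sequence and Lebesgue-almost every choice of initial positions, all collisions are binary.*

*(b) For $a=1$ and $N\ge3$, Theorem 1 is false for every $\gamma>1/7$, and (1.6) is false without the assumption of binary collisions.*

I do not determine the best $\gamma$ in Theorem 1.

**Method.** We bound $v_\varepsilon$ by one approximate particle evolution, built without reference to $v$, in which pairs are removed at distance $O(\varepsilon)$. We then prove a Hölder stability estimate for such evolutions. The barrier uses the corrector of [8], an exponential term in the manner of Fife and McLeod [7], and a forcing localized at the small gaps. Removing a pair by means of two shifted barriers is an idea of [13]. For a local equation, the splitting of multiple fronts was studied in [1].

## 2. Stability of the particle system

We assume $N\ge2$. Unless stated otherwise, constants depend only on $a,W,N$.

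Let $d_-$ be the least distance between particles of opposite signs. Let $d_+$ be the least gap between neighbours of equal sign. Put $d=\min(d_-,d_+)$, with $\min\emptyset=\infty$.

The *level* of particle $i$ is the half-integer $\lambda_i=v(-\infty)+\sum_{j<i}b_j+b_i/2$. Since $LH=-f$ away from $0$, a simple configuration satisfies

$$F_i=-c_0b_i\,\mathrm{PV}\!\int\frac{v(x_i+z)-\lambda_i}{|z|^{1+a}}\,dz.\tag{2.1}$$

This is the level-set form of the force used in [11].

We allow two *moves*, both of which preserve levels.

- A *shift* displaces the particles and keeps their weak order. Its cost is the sum of the displacements.
- A *deletion* removes two neighbours of opposite signs. Its cost is their distance.

A *path* $\tilde v$ is a right-continuous evolution of configurations, starting from a configuration $\tilde v(0-)$ with at most $N$ particles. It makes finitely many moves. Between the times of these moves its particles are distinct and $C^1$, with one-sided limits at the ends. Its *defect* on a time interval $I$ is
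$$\mu(I)=\int_I\sum_i|\dot x_i-F_i|\,dt+(\text{cost of the moves made in }I).$$
Particle solutions are paths with zero defect.

The first lemma is a uniform and perturbed version, for (1.2), of the regularity theorem of [4].

**Lemma 2.1.** *Between times $s<t$, each surviving particle of a path moves by at most $C\big((t-s)^\nu+\mu((s,t])\big)$. The same bound holds for $\|\tilde v(t)-\tilde v(s)\|$.*

*Proof.* By splitting at the at most $N/2$ deletions, we may assume there are none. Put $h=(t-s)^\nu$, $S_m=\sum_{j\le m}x_j$, and
$$\Phi_y=\min_{0\le m\le n}\sum_{j\le m}(x_j-jh-y),\qquad y\in\mathbb R.$$
At a minimizer $0<m<n$ we have $x_m-mh\le y\le x_{m+1}-(m+1)h$. Hence $x_{m+1}-x_m\ge h$.

Internal forces cancel in $\sum_{j\le m}F_j$. This sum is therefore $O(h^{-a})$ at such a minimizer, and it vanishes for $m=0,n$. So $\Phi_y$ changes by at most $Ch+\mu((s,t])$, uniformly in $y$.

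Since $m\mapsto S_m$ is convex,
$$S_m=\sup_y\big(my+\min_l(S_l-ly)\big)=\sup_y(my+\Phi_y)+O(h).$$
The claims follow from $x_m=S_m-S_{m-1}$. ∎

The second lemma is the repulsion estimate of [11, 9]. We include a short proof.

**Lemma 2.2.** *In a simple configuration, if $b_i=b_{i+1}$ and $g=x_{i+1}-x_i=d_+$, then $F_{i+1}-F_i\ge cg^{-a}$.*

*Proof.* Assume $b_i=1$. The function $\phi(z)=f(z)-f(z+g)$ is positive and decreasing for $z>0$, and
$$c_0^{-1}(F_{i+1}-F_i)=2f(g)-\sum_{j>i+1}b_j\phi(x_j-x_{i+1})-\sum_{j<i}b_j\phi(x_i-x_j).$$
The sum of the signs in $(x_{i+1},x_{i+1}+z]$ is at most the number of $++$ gaps in the closure of that interval. It is thus at most $\min(\lfloor z/g\rfloor,N)$. Integrating against $-\phi'$ bounds the first sum by
$$\sum_{l=1}^N\phi(lg)=f(g)-f((N+1)g).$$
The second sum has the same bound. ∎

These lemmas give existence. For simple data, $d_+$ is nondecreasing and the positions have limits at the first collision. Colliding particles therefore alternate in sign, and we restart from a simple configuration.

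For general data, separate the coincident particles slightly. Lemma 2.1 gives equicontinuity and bounds $d_-$ from below for a fixed short time. Lemma 2.2 gives $d_+^{1+a}\ge ct$. The Arzelà–Ascoli theorem then yields a solution. Uniqueness follows from Proposition 2.5 below.

**Lemma 2.3 (a close pair forces a deletion).** *There is $C_*\ge1$ such that the following holds. If a path has $d_-(t)\le\rho$ and $\mu(I)\le\rho$, where $I=(t,t+C_*\rho^{1+a}]$, then it makes a deletion in $I$.*

*Proof. Step 1.* For each sign sequence containing both signs we construct a function $\Delta>0$ of the positions. It is at most their diameter, is 1-Lipschitz in $\ell^1$, and satisfies $\dot\Delta\le-c_0\Delta^{-a}$ along (1.2). Let $l_\lambda$ and $r_\lambda$ be the positions of the first and last particles of level $\lambda$.

Suppose first that $\max v$ exceeds both limits $v(\pm\infty)$. Take $\lambda=\max v-\frac12$ and $\Delta=r_\lambda-l_\lambda$. Then $v-\lambda\le\mathbf 1_{(l_\lambda,r_\lambda)}-\frac12$, so (2.1) gives
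$$\dot\Delta\le-2c_0f(\Delta)\le-c_0\Delta^{-a}.$$

Up to replacing $v$ by $-v$, the only other case is $v(-\infty)\le v\le v(\infty)$. Then the first and last particles of each level are positive. Set $\Delta=\max_\lambda(r_\lambda-l_\lambda)$, which is positive because some particle is negative.

If $v(x)>\lambda$, then $x>l_\lambda$, so $x+\Delta>r_\lambda$ and $v(x+\Delta)>\lambda$. Thus $v(\cdot+\Delta)\ge v$. For a maximizing level with endpoints $l,r$, formula (2.1) gives
$$\dot r-\dot l=-c_0\int\frac{v(l+z+\Delta)-v(l+z)}{|z|^{1+a}}dz\le-\frac{c_0}{\Delta^{1+a}}\Big(\int_r^{r+\Delta}v-\int_{l-\Delta}^lv\Big)\le-c_0\Delta^{-a}.$$
In the first inequality we kept only $|z|<\Delta$.

*Step 2.* Fix a large $\Omega$. Start with a block consisting of a closest opposite pair, and with $\ell=\rho$. While some outside particle is within $\Omega\ell$ of the block, add the nearest one and replace $\ell$ by $(1+\Omega)\ell$. We end with $\rho\le\ell\le(1+\Omega)^N\rho$ and a block of diameter at most $\ell$, at distance at least $\Omega\ell$ from all other particles.

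Put $\tau=2(3\ell)^{1+a}/c_0$, and choose $C_*$ so that $\tau\le C_*\rho^{1+a}$. Suppose there is no deletion in $(t,t+\tau]$. By Lemma 2.1, particles move by at most $C\ell$ in that time, with $C$ independent of $\Omega$. For large $\Omega$, the outside forces therefore change the function $\Delta$ of the block by at most $\ell$ in total. So does the defect.

Hence $\Delta\le3\ell$ throughout, and $\Delta(t+\tau)\le3\ell-c_0\tau(3\ell)^{-a}<0$. This is a contradiction. ∎

**Lemma 2.4.** *Let $v,\tilde v$ be configurations with $\|v-\tilde v\|\le\rho$ and $d_-(\tilde v)>2\rho$. Each particle of $\tilde v$ is within $\rho$ of a particle of $v$ with the same sign and level. If also $d_-(v)>2\rho$, then the sign sequences agree and $|x_i-\tilde x_i|\le\rho$ for all $i$.*

*Proof.* Consider a positive particle of $\tilde v$ at $y$, of level $\lambda$. Then $\tilde v<\lambda$ on $(y-2\rho,y)$ and $\tilde v>\lambda$ on $(y,y+2\rho)$. Since $|\{v\ne\tilde v\}|\le\rho$, the function $v$ crosses $\lambda$ upwards in $[y-\rho,y+\rho]$. Negative particles are treated in the same way.

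Under both separation assumptions, particles of one configuration with equal sign and level are more than $4\rho$ apart. The correspondence is then a bijection. It preserves the order of any two particles of opposite signs, so the sign sequences agree. Finally, matching the particles of each sign in increasing order does not increase the largest displacement. ∎

**Proposition 2.5 (Hölder stability).** *There is $\gamma_0\in(0,1)$ such that, if $v$ is a particle solution and $\tilde v$ is a path with $\|v(0)-\tilde v(0-)\|+\mu([0,1])\le\rho$, then*
$$\sup_{0\le t\le1}\|v(t)-\tilde v(t)\|\le C(\rho+\rho^{\gamma_0}).$$

*Proof.* It suffices to prove such a bound, with some exponent $\gamma_1$, up to and including the first positive time at which either evolution makes a deletion. We then restart at most $N$ times. By Lemma 2.1 we may assume that $\rho$ is small.

If either evolution has $d_-(0)\le2\rho$, Lemma 2.3 gives a deletion within time $C\rho^{1+a}$. Lemma 2.1 bounds the distance by $C\rho$ until then.

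Otherwise Lemma 2.4 applies. Put $\xi_i=x_i-\tilde x_i$ and $E=\sum|\xi_i|$, so that $\|v-\tilde v\|\le E$ and $E(0)\le N\rho$. A pair $i<j$ of equal signs contributes
$$c_0\big(f(x_j-x_i)-f(\tilde x_j-\tilde x_i)\big)(\operatorname{sgn}\xi_j-\operatorname{sgn}\xi_i)\le0$$
to $\dot E$. As long as $E\le d_-(v)/2$, the other pairs contribute at most $Cd_-(v)^{-1-a}E$.

Let $T$ be the minimum of $2$ and the first collision time of $v$. Lemma 2.3 gives $d_-(v(t))^{1+a}\ge(T-t)/C_*$. By Gronwall's inequality there is a constant $\Theta$ such that
$$E(t)\le(N+1)\rho\Big(\frac2{T-t}\Big)^\Theta.$$

Let $\gamma_1=1/(2+(1+a)\Theta)$ and $h=\rho^{\gamma_1}$. For $t\le T-h^{1+a}$ we get $E\le Ch^2$, whereas $d_-(v)\ge ch$. Jumps of $E$ are at most $\rho$. So the condition $E\le d_-(v)/2$ persists until time $T-h^{1+a}$, time $1$, or a deletion in $\tilde v$, whichever comes first.

The moves made at a deletion time add at most $\rho$ to the distance. On $[T-h^{1+a},T]\cap[0,1]$, Lemma 2.1 adds at most $Ch$. ∎

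Call a path *$h$-admissible* if $\mu(I)\le\rho$ whenever $\rho\ge h$ and $|I|\le C_*\rho^{1+a}$.

**Lemma 2.6.** *There is $C$ such that every $h$-admissible path $\tilde v$ has the following properties.*

*(a) Let $\bar v$ be a configuration with $\|\tilde v(t)-\bar v\|\le h$ and $d_-(\bar v)>Ch$. At some time in $[t,t+Ch^{1+a}]$, the path has the sign sequence of $\bar v$ and positions within $Ch$ of those of $\bar v$.*

*(b) Let $v$ be a particle solution, extended by $\tilde v(0-)$ to negative times. If $\|\tilde v-v\|\le h$ on $[0,t]$, then $\tilde v(t,x)\le\sup_{Q_{Ch}(t,x)}v$.*

*Proof.* (a) If $d_-(\tilde v(t))>2h$, use Lemma 2.4. Otherwise Lemma 2.3 gives a deletion within time $C_*(2h)^{1+a}$, and by Lemma 2.1 the distance to $\bar v$ is then at most $C'h$. Repeat with $C'h$ in place of $h$. There are at most $N/2$ repetitions.

(b) Suppose that $\sup_{Q_{Ch}(t,x)}v<\lambda<\tilde v(t,x)$ for a half-integer $\lambda$. By the $L^1$ bound, $\tilde v(t)$ has a particle of level $\lambda$ within $h$ of $x$. Follow it backwards for time $\tau=NC_*(2h)^{1+a}$. It moves by at most $C'h$.

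If $t<\tau$, we reach a particle of $\tilde v(0-)$ of level $\lambda$. If $t\ge\tau$, there is $s\in[t-\tau,t]$ with $d_-(\tilde v(s))>2h$, since otherwise Lemma 2.3 would give $N$ deletions. Lemma 2.4 then gives a nearby particle of $v(s)$ of level $\lambda$. For large $C$, either case shows that $v>\lambda$ somewhere in $Q_{Ch}(t,x)$, a contradiction. ∎

## 3. A barrier valid down to gaps of order $\varepsilon$

The function $w(t,x)=v_\varepsilon(\varepsilon^{1+a}t,\varepsilon x)$ solves

$$\partial_tw=Lw-W'(w).\tag{3.1}$$

Let $\Lambda=\|W''\|_\infty$, and fix $\eta>0$ such that $W''\ge\alpha/2$ on $[-4\eta,4\eta]$. Write $v^{+R}(x)$ and $v^{-R}(x)$ for the supremum and infimum of $v$ on $(x-R,x+R)$.

**Lemma 3.1.** *Let $w,z$ solve (3.1). Let $\sigma\ge0$, $k\in\mathbb Z$ and $I=(x-R,x+R)$.*

*(a) If $w(0)-z(0)$ is at most $2N+1$ on $\mathbb R$ and at most $\sigma$ on $I$, then $(w-z)(t,x)\le e^{\Lambda t}(\sigma+CtR^{-a})$.*

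*(b) If $w-k$ is at most $2N+1$ everywhere, at most $4\eta$ on $[0,t]\times I$, and at most $\sigma$ on $\{0\}\times I$, then $w(t,x)-k\le\sigma e^{-\alpha t/2}+CR^{-a}$.*

*(c) Let $W'>0$ on $(0,\sigma]$. There are $T,R$, depending also on $\sigma$, such that $w(0)\le v+\sigma$ implies $w(T)\le v^{+R}+\eta$, for every configuration $v$ with at most $N$ particles.*

*Proof.* The kernel of $e^{tL}$ is a probability density with mass at most $CtR^{-a}$ outside $(-R,R)$. Parts (a) and (b) follow from Duhamel's formula and the respective Kato inequalities
$$(\partial_t-L-\Lambda)(w-z)_+\le0,\qquad(\partial_t-L+\tfrac\alpha2)(w-k)_+\le C\mathbf 1_{\mathbb R\setminus I}.$$
For (c), let $\zeta'=-W'(\zeta)$ with $\zeta(0)=\sigma$, and choose $T$ with $\zeta(T)\le\eta/2$. At each $x$, apply (a) to the spatially constant solution $v^{+R}(x)+\zeta(t)$, with $R$ large. ∎

Put $\tilde u=u-H$ and $B=W''(u)-\alpha$. Then $|\tilde u|\le C\langle y\rangle^{-a}$ and $|B|\le C\langle y\rangle^{-\kappa}$. Versions of the next lemma appear in [8, 6, 5]. We prove it with the exponents and regularity needed here.

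**Lemma 3.2.** *We have $|\tilde u(y)+f(y)/\alpha|\le C|y|^{-a-\kappa}$ for $|y|\ge1$. Moreover, there are $\theta\in(0,\kappa]$ and $\psi\in C_b^\tau(\mathbb R)$, with $\tau>\max(1,a)$, such that*
$$L\psi=W''(u)\psi+c_0u'+B/\alpha,\qquad|\psi|\le C\langle y\rangle^{-\kappa},\qquad|\psi'|\le C\langle y\rangle^{-\theta}.$$

*Proof.* Split the integral defining $L$ into $|z|<|y|/2$, $|y+z|<|y|/2$, and the rest. This gives

$$|L\langle y\rangle^{-p}|\le C\langle y\rangle^{-p},\qquad0<p\le1+a.\tag{3.2}$$

Comparison with multiples of $\langle y/R\rangle^{-p}$, for large $R$, then gives a decay principle. If $z$ vanishes at infinity and $(c(y)-L)z=O(|y|^{-p})$, with $c\ge\alpha/2$ near infinity, then $z=O(|y|^{-p})$.

*The tail.* Choose a smooth $\varphi$ such that $\chi=\varphi-H$ is odd and equals $-f/\alpha$ for $|y|\ge1$. The same splitting gives $L\chi=O(|y|^{-2a})$ at infinity. In the second region we use oddness:
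$$\Big|\int_{|y'|<|y|/2}\frac{\chi(y')\,dy'}{|y-y'|^{1+a}}\Big|\le C|y|^{-2-a}\int_{|y'|<|y|/2}|y'\chi(y')|\,dy'\le C|y|^{-2a}.$$
Since $LH=-f$, for large $|y|$ we have
$$(\alpha-L)(u-\varphi)=\alpha\tilde u-W'(\tilde u)+L\chi=O(|y|^{-a-\kappa}).$$
The decay principle proves the first claim.

*The corrector.* The resolvent $\mathcal R=(\alpha-L)^{-1}$ is convolution with an even integrable kernel. By the Schauder estimates (see [15, Section 2]), it maps $C_b^\tau$ into $C_b^{\tau'}$ for $0\le\tau\le\tau'<\tau+a$. The operator $B\mathcal R$ is compact on the space of continuous functions vanishing at infinity. We seek $\psi=\mathcal R\zeta$ with
$$\zeta+B\mathcal R\zeta=g_0:=-c_0u'-B/\alpha.$$

If $\zeta$ solves the homogeneous equation, then $z=\mathcal R\zeta$ solves $Lz=W''(u)z$, and so does $u'$. By bootstrapping, both solutions are classical. Take a compact interval $J$ outside which $W''(u)\ge\alpha/2$, and put $\lambda=\max_Jz/u'$. The maximum principle gives $\lambda u'-z\ge0$ on $\mathbb R$. Evaluating the equation at a zero of this function shows that it vanishes identically. So the kernel of $I+B\mathcal R$ is spanned by $Bu'$.

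Since $u'+\mathcal R(Bu')=0$, the range of $I+B\mathcal R$ lies in $\{g:\int gu'=0\}$. By the Fredholm alternative it equals this hyperplane. As $\int g_0u'=-1+1=0$, the corrector exists.

Bootstrapping gives $\psi\in C_b^\tau$ for all $\tau<a+\beta$, and $a+\beta>\max(1,a)$. The decay principle bounds $\psi$. Interpolating between this bound and the $C^\tau$ bound gives the decay of $\psi'$. ∎

For a simple configuration with gaps $g_j=x_{j+1}-x_j$ and gap midpoints $m_j$, define
$$M(x)=\sum_{j=1}^{n-1}g_j^{-a-\kappa}\Big\langle\frac{x-m_j}{g_j}\Big\rangle^{-\theta}.$$
Consider the forced system

$$\dot x_i=F_i-b_i\big(c_0AM(x_i)+Kq(t)\big),\qquad q(t)=2\eta e^{-\alpha t/4}.\tag{3.3}$$

**Proposition 3.3.** *There are $R_0,K,A$ such that the following holds for all sufficiently large $d_0$. Let $v(t)$ evolve by (3.3), with $d\ge d_0$ on $[0,t_1]$. If $w$ solves (3.1) and $w(0)\le v(0)^{-R_0}+\eta$, then $w(t)\le v(t)^{+R_0}+3\eta$ on $[0,t_1]$.*

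*Proof.* Choose $R_0$ with $|\tilde u(y)|\le\eta/2$ for $|y|\ge R_0$. Then choose $K$ with $K\min_{|y|\le R_0}u'\ge\Lambda+\alpha$. Put
$$\delta=AM,\qquad y_j=b_j(x-x_j),\qquad p_j=\delta(x_j)-\sum_{l\ne j}b_lf(x_j-x_l).$$
Then $\dot y_j=c_0p_j+Kq$. A subscript $j$ on $u,\tilde u,\psi,B$ means evaluation at $y_j$. With $v=k+\sum H(y_j)$, set
$$V=k+\sum_j(u_j+p_j\psi_j)+\delta/\alpha.$$
We show that $V+q$ is a supersolution.

Fix $(t,x)$ and a particle $x_i$ nearest to $x$. Then $V=v+\tilde u_i+h$, where
$$h=\sum_{j\ne i}\tilde u_j+\sum_jp_j\psi_j+\delta/\alpha.$$
The equations for $u$ and $\psi$ give the identity
$$\partial_tV-LV+W'(V)=Kq\sum_ju_j'+\delta+E_1+E_2+E_3+E_4,$$
where
$$\begin{aligned}
E_1&=B_i\Big(\sum_{j\ne i}\tilde u_j+\frac{\delta-p_i}\alpha\Big),\\
E_2&=\sum_{j\ne i}\big[\alpha\tilde u_j-W'(\tilde u_j)+p_j(B_i-B_j)\psi_j-p_jB_j/\alpha\big],\\
E_3&=W'(u_i+h)-W'(u_i)-W''(u_i)h,\\
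E_4&=\sum_j\big[(c_0p_j+Kq)p_j\psi_j'+\dot p_j\psi_j\big]+(\partial_t\delta-L\delta)/\alpha.
\end{aligned}$$
For $n\le1$ there are no error terms, so assume $n\ge2$. Below, $C$ is independent of $A$, and $o(\cdot)$ refers to $d_0\to\infty$ with $A$ fixed.

*Preliminary bounds.* Let $d_j$ be the distance from $x_j$ to its nearest neighbour. Then $|p_j|\le Cd_j^{-a}+\delta(x_j)=o(1)$, so all velocities are bounded by $C$. For $j\ne i$ we have $|y_j|\ge\max(d_i,d_j)/2$. The definition of $M$ and $\theta\le\kappa$ give

$$d_j^{-a-\kappa}\langle y_j/d_j\rangle^{-\theta}\le CM(x)\ \ \text{for all }j,\qquad|y_j|^{-a-\kappa}+d_j^{-a}|y_j|^{-\kappa}\le CM(x)\ \ \text{for }j\ne i.\tag{3.4}$$

The inequality $\langle z\rangle\le\langle z'\rangle(1+|z-z'|)$ gives

$$|\delta(x_j)-\delta(x)|\le(|y_j|/d)^\theta\delta(x),\qquad\text{hence}\quad\delta(x_j)\langle y_j\rangle^{-\theta}\le2\delta(x).\tag{3.5}$$

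Differentiation and (3.2) give
$$|\partial_t\delta|+|\partial_x\delta|\le C\delta/d,\qquad|L\delta|\le Cd^{-a}\delta,\qquad|\dot p_j|\le Cd_j^{-1-a}+C\delta(x_j)/d.$$

*The errors.* For $j\ne i$, the points $x$ and $x_i$ lie on the same side of $x_j$, at distance at least $d_i/2$ from it. Therefore
$$|B_i|\,|f(x-x_j)-f(x_i-x_j)|\le C\langle y_i\rangle^{-\kappa}d_i^{-a}\min(1,|y_i|/d_i)\le Cd_i^{-a-\kappa}\langle y_i/d_i\rangle^{-\kappa}.$$
With Lemma 3.2, (3.4) and (3.5), this yields $|E_1|\le CM+Cd^{-\theta}\delta$. Next,
$$|E_2|\le C\sum_{j\ne i}\big(|y_j|^{-a-\kappa}+|p_j||y_j|^{-\kappa}\big)\le CM+o(\delta).$$
Also,
$$|h|\le C\Big(\sum_{j\ne i}|y_j|^{-a}+\sum_jd_j^{-a}\langle y_j\rangle^{-\kappa}+\delta\Big)=o(1),$$
so $|E_3|\le C|h|^{1+\beta}\le CM+o(\delta)$. Finally, since $\kappa\le\min(a,1)$,
$$|E_4|\le C\sum_j(d_j^{-2a}+d_j^{-1-a})\langle y_j\rangle^{-\theta}+o(\delta+q)\le CM+o(\delta+q).$$

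*Conclusion.* Choose first $A$ and then $d_0$ so large that $\delta+\sum_lE_l\ge-\alpha q/4$ and $|h|\le\eta/2$. Then
$$(\partial_t-L)(V+q)+W'(V+q)\ge Kq\sum_ju_j'-\tfrac\alpha2q+W'(V+q)-W'(V).$$
Within $R_0$ of a particle, the right side is nonnegative by the choice of $K$. Elsewhere $V$ is within $\eta$ of an integer, so $W'(V+q)-W'(V)\ge\alpha q/2$. Thus $V+q$ is a supersolution.

Since $v^{-R_0}-\eta\le V\le v^{+R_0}+\eta$, the comparison principle completes the proof. ∎

We fix $d_0\ge1$ large enough for Proposition 3.3 and for the three further requirements indicated in the next section. All of them involve only $a,W,N$.

## 4. An upper path for all times

**Lemma 4.1.** *For each bounded interval $I$, the solution $z$ of (3.1) with $z(0)=3\eta+\mathbf 1_I$ satisfies $z(T)\le\eta/2$ for some $T$.*

*Proof.* By Lemma 3.1(c), after some time $z\le\eta+\mathbf 1_{[-\ell,\ell]}$ for some $\ell$. Run (3.3) with signs $(+,-)$ and initial positions $\mp(\ell+2R_0+d_0)$. The midpoint stays at $0$. For large $d_0$, the gap satisfies $\dot g\le-c_0f(g)+2Kq$ while $g\ge d_0$. As $q$ is integrable, $g$ reaches $d_0$ in finite time.

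Proposition 3.3 applies to both translates of this evolution by $\pm(R_0+d_0)$. At the final time, the two functions $v^{+R_0}$ have disjoint supports. Hence $z\le3\eta$ everywhere. Comparison with $\zeta'=-W'(\zeta)$ finishes the proof. ∎

**Lemma 4.2.** *Given a configuration $v$ and $R,g>0$, moves of total cost at most $C(R+g)$ produce a configuration $\hat v\ge v^{+R}$ with all gaps at least $g$.*

*Proof.* Repeatedly delete neighbouring $(-,+)$ pairs with gap at most $2R+(2N+1)g$. This increases $v$. Then move each positive particle $i$ left by $R+(N+1-i)g$, and each negative particle $i$ right by $R+ig$. The $(-,+)$ gaps remain at least $g$, and all other gaps grow by at least $g$. Each $H(b_i(x-x_i))$ is replaced by a function at least as large as $H(b_i(x-x_i)+R)$. ∎

The next statement is in the variables of (1.1).

**Proposition 4.3.** *Assume (1.4) with $C_0$ large. There are a path $\tilde v$ with $\tilde v(0-)=v^+$ and a time $t_\varepsilon=T_0\varepsilon^{1+a}\le r^{1+a}$ such that:*

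- **(P1)** $v_\varepsilon(t)\le\tilde v(t)^{+r}+4\eta$ *for all $t\ge t_\varepsilon$.*
- **(P2)** $\dot x_i=F_i-b_ic_0A\varepsilon^\kappa M(x_i)+e_i$, *where $\int_0^\infty\sum|e_i|\,dt$ plus the cost of all moves is at most $r$.*
- **(P3)** $d\ge\varepsilon$ *and $d(t)^{1+a}\ge c\operatorname{dist}(t,\mathcal T)$, for a set $\mathcal T$ of at most $N+2$ times.*

*Among these constants, only $C_0$ and $T_0$ depend on $\sigma_0$.*

*Proof.* We construct the path in the variables of (3.1).

*Start.* Lemma 3.1(c) gives $w(T_0)\le(v^+)^{+R}+\eta$. At time $0$, apply Lemma 4.2 with $R+R_0$ and $g=\max(2d_0,T_0)$. Keep the particles fixed until $T_0$. The initial inequality of Proposition 3.3 then holds.

*Run.* Solve (3.3), with the clock of $q$ reset, until $d=d_0$. If this never happens, the run lasts forever. Throughout the run, $w\le\tilde v^{+R_0}+3\eta$.

The term $Kq$ cancels in a gap between equal signs. So for large $d_0$, Lemma 2.2 gives

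$$\dot g\ge cg^{-a}\quad\text{for any gap }g=d\text{ between equal signs}.\tag{4.1}$$

In particular, whenever $d$ first reaches a value from above, $d=d_-$.

*Pause.* Suppose the run stops at time $t_1$ in the configuration $\bar v$. Then $\bar v$ has an opposite pair bounding an interval $I$ of length $d_0$. Let $v'$ be obtained by deleting this pair. Whatever its orientation, $\bar v\le v'+\mathbf 1_I$. Thus
$$w(t_1)\le(v')^{+R_0}+(\mathbf 1_I)^{+R_0}+3\eta.$$
Let $z$ and $T_*$ be given by Lemma 4.1 for the data $3\eta+(\mathbf 1_I)^{+R_0}$. Choose $R_1$ so that the error $Ce^{\Lambda T_*}T_*R_1^{-a}$ in Lemma 3.1(a) is at most $\eta/2$, and put $R_2=R_0+R_1$.

At each $x$, apply that lemma on $(x-R_1,x+R_1)$ to $z$ plus the integer $(v')^{+R_2}(x)$. This gives
$$w(t_1+T_*)\le(v')^{+R_2}+\eta.$$
Using spatially constant solutions instead gives $w\le\bar v^{+R_2}+4\eta$ on $[t_1,t_1+T_*]$.

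We keep the particles fixed during this pause. At its end we delete the pair, apply Lemma 4.2 with $R_2+R_0$ and $g=2d_0$, and start a new run. There are at most $N/2$ such pauses, and $q$ is integrable. After rescaling, this proves (P1) and (P2).

*The gap estimate.* Consider a run $[t_0,t_1)$, with $t_1\le\infty$. Suppose $d(t)=d_-(t)=\rho$. If the run continued for time $C_*\rho^{1+a}$ with $d>\rho/2$, its defect in that time would be at most $C(A\rho^{1-\kappa}+K)$. For large $d_0$ this is at most $\rho$, which contradicts Lemma 2.3.

So within that time, either the run ends or $d=d_-=\rho/2$. Iterating and summing a geometric series gives

$$t_1-t\le Cd(t)^{1+a}\quad\text{whenever }d(t)=d_-(t).\tag{4.2}$$

While $d<d_-$, (4.1) shows that $d^{1+a}$ increases at rate at least $c$. From any time $t$, go back to the last time at which $d=d_-$, or to $t_0$ if there is none. With (4.2) we obtain
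$$d(t)^{1+a}\ge c\min(t-t_0,\,t_1-t).$$
Let $\mathcal T$ consist of $0$ and the finite endpoints of the runs. The bound in (P3) is immediate during pauses, and holds on $[0,T_0]$ by the choice of $g$. ∎

## 5. Proof of Theorem 1

By (P3), $\varepsilon^\kappa M\le C\varepsilon^{\kappa/2}d^{-a-\kappa/2}$. Integrating and using (P2) and (P3) gives

$$\mu(I)\le r+C\varepsilon^{\kappa/2}|I|^{\nu(1-\kappa/2)}.\tag{5.1}$$

For large $C_0$, the path is therefore $2r$-admissible.

The theorem is invariant under multiplying $x,\varepsilon,r,\ell$ by $\lambda$ and $t$ by $\lambda^{1+a}$. We may thus assume $r+t^\nu=1$. Proposition 2.5 and (5.1) give $\|\tilde v-v\|\le Cr^\gamma$ on $[0,1]$, with $\gamma=\kappa\gamma_0/2$.

Let $k=\sup_{Q_\ell(t,x)}v$. If $\ell\ge C_1r^\gamma$ with $C_1$ large, Lemma 2.6(b) and (P1) give
$$v_\varepsilon\le k+4\eta\qquad\text{on }Q_{\ell/2}(t,x)\cap\{t'\ge t_\varepsilon\}.$$

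If $t-(\ell/2)^{1+a}\ge t_\varepsilon$, Lemma 3.1(b) yields $v_\varepsilon(t,x)\le k+C(\varepsilon/\ell)^a$.

Otherwise $Q_\ell(t,x)$ contains negative times, so $v^+\le k$ on $(x-\ell,x+\ell)$. Lemma 3.1(a), with $z\equiv k$, gives
$$v_\varepsilon\le k+C(\sigma_0)\big(\sigma+(\varepsilon/\ell)^a\big)\qquad\text{on }[0,t_\varepsilon]\times(x-\ell/2,x+\ell/2).$$
This proves (1.5) if $t\le t_\varepsilon$. If $t>t_\varepsilon$, apply Lemma 3.1(b) from time $t_\varepsilon$.

For the lower bound, apply the result to $-v_\varepsilon$ and the potential $W(-\,\cdot)$, which has the same $\alpha$ and $c_0$. ∎

## 6. Proof of Theorem 2

Constants may now depend on $v^0$, $T$ and $\sigma_0$, and in Steps 5 and 6 on $R$ and the bound for $r/\varepsilon$. Put $\rho=r+\varepsilon^\kappa$. We may assume $\rho$ is small, since $D\le T$ and otherwise (1.6) is vacuous for large $C$.

Let $\tilde v$ be the path of Proposition 4.3. We claim that

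$$\tilde v(t,x)=v(t,x)\qquad\text{if }t\le T\text{ and }D(t,x)\ge C\rho.\tag{6.1}$$

Call a time *matched* if $v$ and $\tilde v$ have the same sign sequence and their positions differ by $O(\rho)$. Lemma 2.6(a) gives a matched time in $[0,C\rho]$.

We argue by induction over the collision times of $v$. Let $t_0$ be a matched time that follows $0$, or a collision time, by $O(\rho)$. Let $T'$ be the next collision time. If there is none, ordinary Gronwall estimates, as in Step 1 with no pairs, prove (6.1) up to $T$.

*Step 1: before the collision.* We use coordinates $Y$ consisting of the positions $z_j$ of the particles that do not collide at $T'$, together with the midpoint $m$ and the quantity $G=g^{1+a}$ of each colliding pair with gap $g$. All other gaps of $v$ are bounded below.

In (1.2), $\dot z_j$ and $\dot m$ are bounded Lipschitz functions of the positions. Moreover,
$$\dot G=-2(1+a)c_0/a+g^a\Phi,$$
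with $\Phi$ bounded and Lipschitz. In particular, $G$ is comparable to $T'-t$.

Let $E=|Y-\tilde Y|$. While $E\le c(T'-t)$, with $c$ small, we have
$$|g-\tilde g|\le CE(T'-t)^{-a\nu},\qquad|g^a-\tilde g^a|\le CE(T'-t)^{-\nu},$$
and the other gaps of $\tilde v$ are bounded below. Both powers of $T'-t$ are integrable.

Consider now the forcing $\varepsilon^\kappa M$ in (P2). The summand of $M$ belonging to a pair contributes in three ways.

- At particles outside the pair it is $O(\tilde g^{-a-\kappa+\theta})$.
- In the equation for the pair's midpoint it cancels, because it is equal at the two particles and their signs are opposite.
- In the equation for the pair's $\tilde G$ it is multiplied by $\tilde g^a$. It is again $O(\tilde g^{-a-\kappa+\theta})$, since $\theta\le a$.

The other summands are bounded. So the total effect on $\tilde Y$ of the forcing, the $e_i$ and the shifts is at most

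$$Cr+C\varepsilon^\kappa\int\big(1+d(\tilde v)^{-a-\kappa+\theta}\big)\,dt\le C\rho.\tag{6.2}$$

Here we used (P3) and $a+\kappa-\theta<1+a$.

Gronwall's inequality gives $E\le C\rho$. The condition $E\le c(T'-t)$ therefore persists up to $t_1=T'-C'\rho$, for large $C'$. No deletion occurs in this period, since all gaps are at least $c\rho^\nu$, which is much larger than $r$.

*Step 2: across the collision.* Lemma 2.1 gives $\|\tilde v(T')-v(T')\|\le C\rho^\nu$. By Lemma 2.6(a), the path has the sign sequence of $v(T')$ at some $t_2\in[T',T'+C\rho]$.

On $[t_1,t_2]$ all particles move by $O(\rho^\nu)$. Each deletion costs at most $r$, so only the designated pairs can be deleted. Counting particles shows that all of them are deleted by time $t_2$.

By (6.2), the $\tilde z_j$ and $\tilde m$ vary by $O(\rho)$ on this interval. Also $G,\tilde G=O(\rho)$ there. After a deletion, freeze the midpoint and set the gap to zero. Then $|Y-\tilde Y|\le C\rho$ on all of $[t_0,t_2]$, and $t_2$ is matched.

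*Step 3: the set where the evolutions differ.* Let $t\in[t_0,t_2]$ and $\tilde v(t,x)\ne v(t,x)$. If $x$ lies between some $z_j$ and $\tilde z_j$, then $D(t,x)\le C\rho$.

Otherwise $x$ lies in the symmetric difference of the two intervals bounded by a pair. Then $|x-m(t)|=g_*/2+O(\rho)$ for some $g_*$ between $g(t)$ and $\tilde g(t)$, and $|g_*^{1+a}-G(t)|\le C\rho$.

Away from $T'$, this gives $|g_*-g(t)|\le C\rho$. Just before $T'$ we have $\dot G\le-c$. So for $t$ near $T'$ there is $t'\le T'$ with $g(t')=g_*$ and $|t'-t|\le C\rho$. Since $\dot m$ is bounded, $D(t,x)\le C\rho$ in both cases. This proves (6.1).

*Step 4: the pointwise bound.* Apply (6.1) and (P1) to the upper path and to its mirror image. If $D=D(t,x)\ge C\rho$ with $C$ large, then on
$$[t-D/4,t]\times(x-D/4,x+D/4)$$
the function $v$ is constant and $|v_\varepsilon-v|\le4\eta$. Lemma 3.1(b), applied from both sides, gives (1.6).

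*Step 5: the upper bound in (1.7).* Now $\rho\le C\omega(\varepsilon)$. By Step 1, $\Gamma$ has finite length on bounded time intervals. So the part of $(0,T)\times(-R,R)$ where $D\le\lambda$ has area at most $C\lambda$. Hence
$$\int_0^T\!\!\int_{-R}^R|v_\varepsilon-v|\le C\rho+C\int_0^T\min\big(1,(\varepsilon/\lambda)^a\big)\,d\lambda\le C\omega(\varepsilon).$$

*Step 6: the lower bound in (1.7).* Away from the jumps, $Lv=-\sum b_jf(x-x_j)$. Fix $\tau,\ell>0$ so small that, for $t\le\tau$, the interval $(x_1,x_1+2\ell)$ contains no particle and stays in a compact subset of $(-R,R)$. We also require $-b_1Lv\ge f(x-x_1)/2$ on this interval.

Take a smooth $\chi$ with $0\le\chi\le1$, supported in $[\varepsilon,2\ell]$ and equal to $1$ on $[2\varepsilon,\ell]$, with $\|\chi'\|=2$ and $|\chi''|\le C\varepsilon^{-2}$. Put $\varphi(t,x)=\chi(x-x_1(t))$. Then $|L\varphi|\le C\varepsilon^{-a}$ everywhere, and $|L\varphi|\le C\langle x\rangle^{-1-a}$ for $|x|\ge R$.

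Testing (1.1) with $\varphi$ on $(0,\tau)\times\mathbb R$ gives
$$\varepsilon^a\iint\varphi\,Lv=\iint W'(v_\varepsilon)\varphi-\varepsilon^a\iint(v_\varepsilon-v)L\varphi+O(\varepsilon^{1+a}).$$
The left side has modulus at least $c\varepsilon^a\int_{2\varepsilon}^\ell y^{-a}dy\ge c\,\omega(\varepsilon)$.

On the right, $|W'(v_\varepsilon)|\le\Lambda|v_\varepsilon-v|$. The region $|x|\ge R$ contributes $o(\varepsilon^a)$, by (1.6) and dominated convergence. Thus
$$c\,\omega(\varepsilon)\le C\int_0^T\!\!\int_{-R}^R|v_\varepsilon-v|+o(\varepsilon^a).$$
Since $\omega(\varepsilon)\ge\varepsilon^a$ for small $\varepsilon$, the lower bound follows. ∎

## 7. Proof of Theorem 3

### (a) Binary collisions are generic

We use induction on the number $n$ of particles. The cases $n\le2$ are trivial.

By countable exhaustion, restrict to initial positions in a compact subset of $\{x_1<\dots<x_n\}$ whose first collision time $T$ is below a fixed bound. Constants may depend on these choices. On $[0,T)$ the positions are bounded, $d_+\ge c$, and $d^{1+a}\ge c(T-t)$, by Lemmas 2.1–2.3.

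We first show that the Jacobian determinant $J(t)$ of the flow satisfies

$$J(t)\ge c\,d(t)^{-a}.\tag{7.1}$$

Cut the configuration at all gaps between equal signs. This leaves alternating blocks whose mutual interactions are bounded. With $\phi(z)=z^{-1-a}$,
$$\operatorname{div}F=-2c_0\sum_{i<j}b_ib_j\phi(x_j-x_i).$$
Any alternating block contributes a nonnegative amount, because for each $i$ the terms with $j>i$ alternate, decrease in modulus and start positive.

When $d$ is small, it is the gap of an opposite pair $(k,k+1)$. This pair contributes $2c_0d^{-1-a}$. Its block remains alternating when the pair is removed. Its interactions with the particles to its right in the block form an alternating series that starts positive, with moduli proportional to
$$\phi(x_j-x_{k+1})-\phi(x_j-x_k).$$
These moduli decrease by convexity, so the sum is nonnegative. The left side is symmetric.

The same argument applies to $F_{k+1}-F_k$, with moduli $f(x_j-x_{k+1})+f(x_j-x_k)$; compare [4]. For almost every $t$ we obtain
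$$\operatorname{div}F\ge2c_0d^{-1-a}-C,\qquad\dot d\ge-\frac{2c_0}ad^{-a}-C.$$
Both bounds are trivial when $d$ is not small. Hence $\operatorname{div}F\ge-a\dot d/d-C/d$. Since $\int_0^Tdt/d\le C$, Liouville's formula gives (7.1).

Now take a time grid of mesh $h^{1+a}$. For each initial point, let $t_h$ be the last grid time strictly before $T$. Lemma 2.1 gives $|x(t_h)-x(T-)|\le Ch$, so $J(t_h)\ge ch^{-a}$. There are $O(h^{-1-a})$ grid times, and the flow is injective before collisions. So for every Borel set $U\subset\mathbb R^n$,

$$|\{x(0):x(t_h)\in U\}|\le C|U|/h.\tag{7.2}$$

If at least two gaps vanish at $T$, then $x(t_h)$ lies in a set of measure $O(h^2)$. By (7.2), these initial points form a null set.

Otherwise a single pair collides at $T$. By induction, the positions of the $n-2$ survivors that lead to a non-binary collision form a null set. Cover it by an open set $O$. If the survivors lie in $O$, then for all small $h$ the point $x(t_h)$ has a gap at most $Ch$ and its other $n-2$ coordinates in $O$. The set of such bounded points has measure at most $Ch|O|$.

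By (7.2) and Fatou's lemma, the corresponding initial points have measure at most $C|O|$. Since $|O|$ can be made arbitrarily small, (a) follows.

### (b) A triple collision

Let $a=1$, with signs $(+,-,+)$ and initial positions $(-1,r,1)$, where $r\ge0$ is small. Call the particle solution $v^r$. By Lemma 2.3, a collision occurs before some time $T$ independent of $r$.

Put $S=g_1+g_2$, $\Delta=g_1-g_2$ and $P=g_1g_2=(S^2-\Delta^2)/4$. Then (1.2) gives
$$\dot S=c_0\Big(\frac2S-\frac SP\Big),\qquad\dot\Delta=\frac{3c_0\Delta}P.$$
Differentiation shows that $\Delta(7S^2+\Delta^2)^3$ is conserved. So is $x_1+x_2+x_3$.

For $r=0$, all three particles collide at $0$ and the survivor stays there. Call this solution $v$. For $r>0$, the collision occurs when $\Delta=S$, so that
$$512\,S^7=2r(28+4r^2)^3.$$
The survivor then stays at $(r-2S)/3\le-2cr^{1/7}$, for a constant $c>0$.

Take $v_\varepsilon(0)=v^r(0)$. Theorem 1, with $v^r$ as the reference solution, gives $v_\varepsilon(T+1,-cr^{1/7})\to1$ as $\varepsilon\to0$.

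These data also satisfy (1.4) and its mirror hypothesis with reference solution $v$, because $\|v^r(0)-v(0)\|=r$. But $v=0$ within distance $cr^{1/7}$ of the point $(T+1,-cr^{1/7})$. For small $r$, this contradicts (1.5) if $\gamma>1/7$. It also contradicts (1.6). ∎
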